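\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{frontmatter}
\title{One logarithm is enough: Efficient uncertainty relations and information locking with short keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information locking hides an $n$-bit message in a quantum state with a key that is much shorter than the message.
The known efficient schemes with small error need either a ciphertext that is longer than the message by a constant factor, or a key of order $\log^2n$ bits.
This paper removes the tradeoff for every constant error.
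We give deterministic polynomial-size circuits that lock $n$ bits into $n$ qubits with error $\varepsilon$ and a key of $O(\log n\cdot\log\frac1\varepsilon)$ bits.
We first reduce the problem to flattening an arbitrary unit vector.
Next, we build a flattening circuit with $O(\log n)$ levels, each of which reads only $O(\log\frac1\varepsilon)$ key bits.
Finally, we show that explicit sign changes make the ways of defeating different levels nearly orthogonal, so that the errors of the levels do not accumulate.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A classical key of $\kappa$ bits can hide at most $\kappa$ bits of a uniformly random message.
DiVincenzo et al.~\cite{DHLST} discovered that this fails when the ciphertext is a quantum state, an effect known as \emph{information locking}.
We use the strong form of locking introduced by Fawzi, Hayden and Sen~\cite{FHS}.

\begin{definition}
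An \emph{$\varepsilon$-locking scheme} assigns a quantum state to every message and key in such a way that
\begin{enumerate}
\item[(i)] for each key, the states of distinct messages are orthogonal, and
\item[(ii)] if the message and key are uniform and independent, then conditioned on any outcome of any measurement of the state, the message is within total variation distance $\varepsilon$ of uniform.
\end{enumerate}
\end{definition}

Locking schemes come from uncertainty relations.
Put $N=2^n$ and index coordinates by $\F_2^n$.
The squared magnitudes of the entries of a unit vector in $\mathbb{C}^N$ then form a distribution on $n$-bit strings.

\begin{definition}[\cite{FHS}]
A family $\{V_\omega\}$ of $N\times N$ unitaries satisfies an \emph{$\varepsilon$-metric uncertainty relation} on the first $n-k$ qubits if, for every unit vector $x$, the total variation distance between the uniform distribution and the distribution of the first $n-k$ bits under $V_\omega x$ is at most $\varepsilon$ on average over $\omega$.
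\end{definition}

The index $\omega$ is a bit string, called the \emph{key}.
We say the family is \emph{efficient} if a deterministic algorithm, given $n$, $\varepsilon$ and $\omega$, outputs in time $\mathrm{poly}(n)$ a quantum circuit for $V_\omega$.
The circuit may use work qubits that start and end in the zero state.

Random unitaries give uncertainty relations with very short keys~\cite{HLSW,FHS}, but they have no small circuits.
To our knowledge, the best efficient families are those of~\cite{FHS}.
They adapt Indyk's embedding of $\ell_2$ into $\ell_1$~\cite{Indyk}, which alternates unbiased bases with randomness extractors.
One round costs $O(\log\frac n\varepsilon)$ key bits and makes a constant fraction of the remaining qubits uniform.
Stopping after a constant number of rounds lengthens the ciphertext by a constant factor, while running all $\Theta(\log n)$ rounds takes a key of order $\log^2n$, even for constant $\varepsilon$.
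The following theorems achieve the short key and the short ciphertext together.

\begin{theorem}[Efficient uncertainty relations]\label{thm.ur}
For every $n\geq2$ and $\varepsilon\in(0,\frac12]$, there is an efficient family with key length $O(\log n\cdot\log\frac1\varepsilon)$ that satisfies an $\varepsilon$-metric uncertainty relation on all but $O(\log\frac n\varepsilon)$ of its $n$ qubits.
\end{theorem}

\begin{theorem}[Efficient locking]\label{thm.lock}
For every $n\geq2$ and $\varepsilon\in(0,\frac12]$, there is an $\varepsilon$-locking scheme with $n$-bit messages, $n$-qubit ciphertexts, key length $O(\log n\cdot\log\frac1\varepsilon)$, and efficient encoding and decoding.
\end{theorem}

Table~\ref{table} compares these parameters with earlier ones.
The key is asymptotically shorter than the efficient $n$-qubit scheme of~\cite{FHS} whenever $\varepsilon=n^{-o(1)}$, and it has the same order otherwise.
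We do not reach key length $O(\log\frac n\varepsilon)$ for polynomially small $\varepsilon$, nor the $O(\log\frac1\varepsilon)$ of random unitaries.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Scheme & Key length & Ciphertext qubits & Efficient\\
\hline
Random unitaries \cite{FHS} & $O(\log\frac1\varepsilon)$ & $n$ & no\\
\cite{FHS} & $O_\delta(\log\frac n\varepsilon)$ & $(4+\delta)n$ & yes\\
\cite{FHS} & $O(\log n\cdot\log\frac n\varepsilon)$ & $n$ & yes\\
Theorem~\ref{thm.lock} & $O(\log n\cdot\log\frac1\varepsilon)$ & $n$ & yes\\
\hline
\end{tabular}
\caption{$\varepsilon$-locking schemes for $n$-bit messages.\label{table}}
\end{table}

We keep the alternation of bases and permutations from~\cite{Indyk,FHS}.
Two obstacles arise when each level reads only a constant number of key bits.
First, a level that chooses among $t$ bases can fail with probability $1/t$, which is too much for a union bound over $\log n$ levels.
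We insert sign changes that make the failures of different levels obey a Bessel inequality, so their \emph{total} probability is $O(1/t)$.
Sign changes that preserve magnitudes while forcing sums to cancel are used for single vectors in~\cite{AC} and for frames in~\cite{BCM}.
Second, no extractor has a seed of constant length.
We use a condenser instead, and we include the identity among the bases so that its failures can be charged to failures of the first kind.

Section~2 reduces both theorems to a flattening statement, and Section~3 prepares three tools.
Section~4 gives the construction, and Sections~5 and~6 overcome the two obstacles.

Throughout, logarithms are binary.
The letter $C$ and all implied constants are absolute, and $C$ may change from line to line.
We write $\|\cdot\|_p$ for the $\ell_p$ norm, $\|\cdot\|$ for $\|\cdot\|_2$, a star for the adjoint, and $\Tr$ for the trace of a finite field onto $\F_2$.
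The \emph{density} of a subset is the fraction of the ambient set that it occupies.
A map $g:\F_2^r\to\F_2^k$ has \emph{bias} at most $\lambda$ if $|\E_v(-1)^{\alpha\cdot g(v)}|\leq\lambda$ for all $\alpha\neq0$.
In that case, by Parseval's identity, the averaging operator $f\mapsto\E_vf(\cdot+g(v))$ preserves the mean of $f$ and multiplies its variance by at most $\lambda^2$.
For even $r$, Alon et al.~\cite{AGHP} give a polynomial-time map with bias at most $k2^{-r/2}$.

\section{Flat vectors: Applications to uncertainty and locking}

Most of this paper is devoted to the following result.

\begin{theorem}[Flattening]\label{thm.flat}
There is a constant $C_1\geq1$ such that for every even $n\geq2$ and every power of two $t\geq4$, some efficient family $\{V_\omega\}$ of real orthogonal matrices with key length $O(\log n\cdot\log t)$ satisfies
\begin{equation*}
\E_\omega\sum_{u:\ N(V_\omega x)_u^2>(nt)^{C_1}}(V_\omega x)_u^2\leq\frac{C_1}{t}
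\end{equation*}
for every unit vector $x\in\mathbb{R}^N$.
\end{theorem}

One round of standard hashing turns this into an uncertainty relation.

\begin{proof}[Proof of Theorem~\ref{thm.ur}]
Our matrices will be real, so the distribution produced by a complex vector is a mixture of those produced by its real and imaginary parts.
By convexity, we may assume $x$ is real.
For the same reason we may ignore one qubit and assume $n$ is even.

Apply Theorem~\ref{thm.flat} with $2C_1/\varepsilon\leq t<4C_1/\varepsilon$.
Put $\kappa=\lceil C_1\log nt\rceil$ and $k=\kappa+1+2\lceil\log\frac1\varepsilon\rceil$; there is nothing to prove if $k\geq n$.
Use $O(k+\log n)$ more key bits to draw a matrix $M\in\F_2^{(n-k)\times k}$ with bias at most $2^{-k}$.
Follow $V_\omega$ with the permutation $(o,y)\mapsto(o+My,y)$ of $\F_2^{n-k}\times\F_2^k$.

Fix $\omega$, and let $p$ be the part of the distribution of $V_\omega x$ that lies on points of mass at most $2^\kappa/N$.
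Write $\mu$ for its total mass and $\hat p(\xi)=\sum_up(u)(-1)^{\xi\cdot u}$.
After the permutation, the marginal of $p$ on the first $n-k$ bits has Fourier coefficients $\hat p(\alpha,M^{\mathsf T}\alpha)$.
For $\alpha\neq0$, the vector $M^{\mathsf T}\alpha$ has bias at most $2^{-k}$, so it takes each value with probability at most $2^{1-k}$.
Hence
\begin{equation*}
\E_M\sum_{\alpha\neq0}\hat p(\alpha,M^{\mathsf T}\alpha)^2\leq2^{1-k}N\sum_up(u)^2\leq2^{1-k+\kappa}\leq\varepsilon^2.
\end{equation*}
By Cauchy--Schwarz, this marginal is within expected $\ell_1$ distance $\varepsilon$ of $\mu$ times the uniform distribution.
The expected total variation distance of the full marginal from uniform is therefore at most $\frac\varepsilon2+\E_\omega(1-\mu)\leq\varepsilon$.
\end{proof}

The passage from uncertainty to locking is due to~\cite{FHS}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm.lock}]
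Let $\{V_\omega\}$ and $k$ be as in Theorem~\ref{thm.ur}.
Encode the message $(o,y)\in\F_2^{n-k}\times\F_2^k$ under the key $(\omega,r)$, where $r\in\F_2^k$, by applying $V_\omega^*$ to the basis vector indexed by $(o,y+r)$.
Applying $V_\omega$ decodes.
By convexity, it suffices to consider a measurement outcome whose operator is a multiple of $xx^*$ for a unit vector $x$.
By Bayes' rule, the conditional probability of the message $(o,y)$ is
\begin{equation*}
2^{-k}\,\E_\omega\sum_{y'}|(V_\omega x)_{(o,y')}|^2,
\end{equation*}
and this distribution is within $\varepsilon$ of uniform.
\end{proof}

\section{Pseudorandom ingredients}

\subsection{A condenser with a short seed}

We start from the following somewhere condenser; see also~\cite{BKSSW}.

\begin{theorem}[Zuckerman \cite{Zuckerman}]\label{thm.zuc}
For all constants $\rho,\beta\in(0,1)$, there are constants $\Lambda_0$ and $\gamma_0>0$ and polynomial-time maps $Z_1,\ldots,Z_{\Lambda_0}:\F_2^m\to\F_2^{m'}$, with $m'\geq\gamma_0m$, that have the following property.
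If $X$ has min-entropy at least $\rho m$, then $(Z_j(X))_j$ is $2^{-\Omega(m)}$-close to a mixture of distributions, in each of which some coordinate has min-entropy at least $(1-\beta)m'$.
\end{theorem}

We need most outputs to be good, and we need an output length that does not shrink with the error.
To get this, we apply the curve merger of Dvir and Wigderson~\cite{DW}.
The analysis is that of Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}, preceded by the usual random-translation argument from the study of Kakeya sets.

\begin{lemma}\label{lem.cond}
Let $\delta=1/2032$.
There is a constant $\gamma\in(0,\frac1{40000}]$ with the following property.
For every $\zeta\in(0,\frac12]$, there is a power of two $q\leq\zeta^{-C}$ such that, whenever $m\geq C\log\frac1\zeta$ and $200\gamma m\leq\ell\leq2000\gamma m$, some polynomial-time map $\mathrm{Con}:\F_2^m\times\F_q\to\F_2^\ell$ satisfies
\begin{equation*}
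\big|\{y:\Pr\nolimits_s(\mathrm{Con}(y,s)\in S)\geq\zeta\}\big|\leq2^{m/80}
\end{equation*}
for every $S\subseteq\F_2^\ell$ of density at most $2^{-\delta\ell}$.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm.zuc} with $\rho=1/80$ and $\beta=\delta/32$.
Taking $X$ uniform on a set shows that, for large $m$,
\begin{equation}\label{eq.somewhere}
|\{y:Z_j(y)\in Y\text{ for all }j\}|<2^{m/80}\quad\text{whenever $Y$ has density at most }\tfrac142^{-\beta m'}.
\end{equation}
In particular $m'\leq2m$, since otherwise $Y$ could be the union of the images of the $Z_j$.

Fix a rational $\gamma\leq\min\{\frac{\gamma_0}{4000},\frac1{40000}\}$ and an integer $\Lambda\geq\Lambda_0/(100\gamma)$.
Let $q$ be the least power of two that is at least $(2\Lambda/\zeta)^{4/\delta}$, and let $k=\lceil\ell/\log q\rceil$, so that $\ell\leq k\log q\leq2\ell\leq m'$.
Cut each $Z_j(y)$ into as many disjoint pieces in $\F_q^k$ as possible.
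The pieces use at least half of the bits, and there are at most $\Lambda$ of them in total.
Interpolate a curve $\F_q\to\F_q^k$ of degree less than $\Lambda$ through all the pieces, and let $\mathrm{Con}(y,s)$ be the first $\ell$ bits of its value at $s$.

The preimage $\tilde S\subseteq\F_q^k$ of $S$ has density at most $q^{-\delta k/2}$.
Call a curve of degree less than $\Lambda$ \emph{rich} if it sends at least $\zeta q$ parameters into $\tilde S$, and let $K$ be the union of the rich curves.
We claim that $K$ has density at most $q^{-\delta k/8}$.
Given the claim, the strings in $\F_2^{m'}$ with all pieces in $K$ have density at most $2^{-\delta m'/16}$, and \eqref{eq.somewhere} finishes the proof.

Suppose the claim fails.
Then some $\lceil q^{\delta k/8}\rceil$ translates of $K$ cover half of $\F_q^k$, since random translates do so in expectation.
The union $S'$ of the corresponding translates of $\tilde S$ has density at most $2q^{-3\delta k/8}<q^{-\delta k/4}\leq(\zeta/2\Lambda)^k$.
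Let $h$ be a large integer, and let $d$ be the largest integer below $\zeta qh/\Lambda$.
Then $|S'|\binom{2h+k-1}{k}<\binom{d+k}{k}$, so some nonzero polynomial $P$ of degree at most $d$ vanishes with multiplicity at least $2h$ on $S'$.

Each Hasse derivative of $P$ of order less than $h$ vanishes with multiplicity at least $h$ on $S'$.
Its restriction to one of the translated rich curves has degree less than $\zeta qh$ and at least $\zeta qh$ zeros with multiplicity, so the restriction is zero.
Thus $P$ has multiplicity at least $h$ at half of the points of $\F_q^k$.
However, the multiplicities of a nonzero polynomial of degree at most $d$ sum to at most $dq^{k-1}$~\cite[Section~2]{DKSS}.
This gives $d\geq qh/2$, a contradiction.
\end{proof}

\subsection{Explicit signs}

For $\xi\in\F_{2^{n'}}$, define $\sigma(\xi)=(-1)^{\Tr(1/\xi)}$, with the convention $1/0=0$.
The next lemma says that a random translate of this one pattern behaves like a list of independent signs.

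\begin{lemma}\label{lem.weil}
For distinct $\xi_1,\ldots,\xi_h\in\F_{2^{n'}}$ with $h\geq1$, and any $\F_2$-subspace $\mathcal{V}$,
\begin{equation*}
\Big|\E_{v\in\mathcal{V}}\prod_{j=1}^h\sigma(v+\xi_j)\Big|\leq\frac{3h\,2^{n'/2}}{|\mathcal{V}|}.
\end{equation*}
\end{lemma}

\begin{proof}
The indicator of $\mathcal{V}$ is an average of characters $(-1)^{\Tr(\lambda v)}$.
The rational function $f(v)=\lambda v+\sum_j1/(v+\xi_j)$ has $h$ simple finite poles and at most a simple pole at infinity.
Weil's bound for rational functions~\cite{MM} states that the sum of $(-1)^{\Tr f(v)}$ over the non-poles in $\F_{2^{n'}}$ has absolute value at most $2h\,2^{n'/2}$.
The poles contribute at most $h$.
\end{proof}

\subsection{Sign changes and fourth moments}

For a real matrix $M$ and a tuple $p=(p_1,p_2,p_3,p_4)$ of column indices, define
\begin{equation}\label{eq.quartic}
c_p(M)=\sum_uM_{up_1}M_{up_2}M_{up_3}M_{up_4},\qquad\text{so that}\qquad\|Mz\|_4^4=\sum_pc_p(M)\,z_{p_1}z_{p_2}z_{p_3}z_{p_4}.
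\end{equation}
A layer of random signs concentrates these coefficients, no matter which orthogonal matrix follows it.

\begin{lemma}\label{lem.signs}
Let $\Phi$ be orthogonal, and let $D$ be a diagonal matrix of independent uniform signs.
Suppose each of the columns $p_1,\ldots,p_4$ of a fixed matrix $A$ has at most $w$ nonzero entries, all of absolute value at most $\alpha$.
Then
\begin{equation*}
\E\big(c_p(\Phi DA)-\E c_p(\Phi DA)\big)^{64}\leq C(w\alpha^8)^{32}.
\end{equation*}
\end{lemma}

\begin{proof}
For a polynomial of degree at most four in independent signs, the $L^{64}$ norm is at most a constant times the $L^2$ norm~\cite{Bonami}.
It therefore suffices to bound the variance by $Cw\alpha^8$.
Write
\begin{equation*}
c_p(\Phi DA)=\sum_{v_1,\ldots,v_4}\tau(v)\prod_{j=1}^4A_{v_jp_j}D_{v_j},\qquad\tau(v)=\sum_u\prod_{j=1}^4\Phi_{uv_j}.
\end{equation*}
Orthogonality of $\Phi$ gives $\sum_{v_2,v_3,v_4}\tau(v)^2=1$ for each $v_1$.
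Hence the squares of the numbers $\tau(v)\prod_jA_{v_jp_j}$ sum to at most $w\alpha^8$.

The tuples in which every index occurs an even number of times make up the mean.
Next, consider the tuples that have four distinct indices, or one triple index and one single index.
Each monomial in $D$ arises from at most $24$ of them, so the sum over any collection of such tuples has second moment at most $24w\alpha^8$.

The remaining tuples have exactly one equal pair, in one of six positions, say $v_1=v_2$.
After adding tuples with a triple index, their sum becomes
\begin{equation*}
\sum_{v\neq v'}G_{vv'}A_{vp_3}A_{v'p_4}D_vD_{v'},\qquad G=\Phi^*\,\mathrm{diag}\Big(\sum_v\Phi_{uv}^2A_{vp_1}A_{vp_2}\Big)_u\,\Phi.
\end{equation*}
The spectral norm of $G$ is at most $\alpha^2$, and so is the norm of each row.
This sum therefore has second moment at most $2w\alpha^8$.
\end{proof}

\section{The construction}

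Fix $n$ and $t$ as in Theorem~\ref{thm.flat}, and take $\gamma$ from Lemma~\ref{lem.cond}.
Put $\eta=250\gamma$, and let $R$ be the least integer with $(1-\eta)^R\leq\gamma/8$.
We use Lemma~\ref{lem.cond} with
\begin{equation*}
\zeta=\frac1{2Rt^R},
\end{equation*}
so that $q=t^{O(1)}$.
Define
\begin{equation*}
m_1=n,\qquad e_i=\lfloor\gamma m_i\rfloor,\qquad m_{i+1}=m_i-500e_i.
\end{equation*}
Let $J$ be the last index with $e_J\geq C_0\log nt$, where $C_0$ is a sufficiently large constant.
If there is no such index, then $N\leq(nt)^{O(1)}$ and the identity matrix satisfies Theorem~\ref{thm.flat}.
Otherwise every $m_i$ is even, and for $i\leq J$,
\begin{equation}\label{eq.params}
\tfrac{79}{80}m_i\leq m_{i+1}\leq(1-\eta)m_i,\qquad e_{i+1}\geq\tfrac12e_i,\qquad\sum_{k=i}^Je_k\leq\tfrac{m_i}{500},\qquad\sum_{k=i}^Jm_k\leq\tfrac{m_i}\eta.
\end{equation}
In particular, $J=O(\log n)$ and $m_{J+1}=O(\log nt)$.
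We call a quantity \emph{negligible} if it is $O((nt)^{-8})$.
Several estimates below use without comment that $2^{e_i}\geq(nt)^{C_0}$ and that $C_0$ is large.

At level $i$, we write a position $u\in\F_2^n$ as $(o,y)$, with \emph{address} $o\in\cO_i=\F_2^{n-m_i}$ and $y\in\F_2^{m_i}$.
Each address holds $B_i=2^{m_i}$ positions.
For a vector $x$, the \emph{mass} of a position is $x_u^2$, and the mass of an address is the sum over its positions.
We drop the subscript $i$ when the level is clear.
Let $H$ be the normalized Walsh--Hadamard transform in the variable $y$.
View $y$ as a pair $(y_1,y_2)\in\F_{2^{m/2}}^2$.
Since $\Tr(\lambda y_1y_2)$ is a bent function for $\lambda\neq0$,
\begin{equation}\label{eq.bent}
H\,\mathrm{diag}\big((-1)^{\Tr(\lambda y_1y_2)}\big)\,H\quad\text{is block diagonal, with entries $\pm B^{-1/2}$ in its blocks.}
\end{equation}

\subsection{The bases}

For $a\in\{0,\ldots,t-1\}$, we take $U_a=HD_aS_aH$.
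Here $D_a$ is a diagonal matrix of signs, and $S_a$ is the permutation $(o,y)\mapsto(o+g_a(y),y)$.
We always take $D_0=I$ and $g_0=0$, so that $U_0=I$.
Each level also has a diagonal matrix of signs $F$.
When convenient, we read $a$ as a field element through its binary expansion.

Call level $i$ \emph{coarse} if $m_i>\eta n/1000$, and \emph{fine} otherwise.
There are at most $R$ coarse levels.
At a coarse level, we take $g_a=0$, $F=I$ and $D_a(o,y)=(-1)^{\Tr(ay_1y_2)}$.

At a fine level, let $w(y)=(w_1,w_2)\in\F_{2^{4e}}^2$ be the first $8e$ bits of $y_1y_2$.
Let $g:\F_2^{4e}\to\cO$ have bias at most $n2^{-2e}$, and put $g_a(y)=g(w_1+aw_2)$ for $a\neq0$.
For the signs, let $n'=n+\lceil\log nt\rceil$.
Let $[u;i,a]\in\F_{2^{n'}}$ be the element whose coordinates in a fixed basis are $u$ followed by a binary label for $(i,a)$.
We set
\begin{equation*}
F_i(u)=\sigma([u;i,0]),\qquad D_{i,a}(u)=\sigma([u;i,a])\quad(a\neq0).
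\end{equation*}

\subsection{The permutations}

Write $y=(d,y')$ with $d\in\F_2^{500e}$ and $y'\in\F_2^{m_{i+1}}$, so that the address at the next level is $(o,d)$.
Apply Lemma~\ref{lem.cond} with input length $m_{i+1}$ and output length $508e$, and split $\mathrm{Con}(y',s)=(c_1,c_2)\in\F_2^{500e}\times\F_2^{8e}$.
Let $g':\F_2^{8e}\to\cO$ have bias at most $n2^{-4e}$.
For $s\in\F_q$, define
\begin{equation*}
T_s:(o,d,y')\mapsto(o+g'(c_2),\ d+c_1,\ y').
\end{equation*}

\begin{algorithm}[t]
\caption{The flattening circuit}\label{alg}
\textbf{Input:} A vector $x_1=x$ and a key $\omega=(a_1,s_1,\ldots,a_J,s_J)$\\
\textbf{Output:} The vector $V_\omega x=x_{J+1}$
\begin{algorithmic}
\FOR{$i=1$ to $J$}
\STATE $x_i'\leftarrow U_{i,a_i}x_i$ \hfill\COMMENT{Change basis}
\STATE $x_{i+1}\leftarrow T_{i,s_i}F_ix_i'$ \hfill\COMMENT{Change signs and lengthen the address}
\ENDFOR
\end{algorithmic}
\end{algorithm}

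Put $W_i=T_{i,s_i}F_iU_{i,a_i}$ and $V_\omega=W_J\cdots W_1$, as in Algorithm~\ref{alg}.
The key has $J\log tq=O(\log n\cdot\log t)$ bits.
Every factor is a layer of Hadamard gates, a polynomial-time sign function, or the addition of a polynomial-time function of one register to another.
The family is therefore efficient.
It remains to prove the estimate in Theorem~\ref{thm.flat}.

\section{The total mass of peaks}

Call a position a \emph{peak} of a vector at level $i$ if it carries more than a $B^{-1/20}$ fraction of the mass of its address.
The bases at level $i$ are meant to remove peaks, and this section bounds the mass that they miss, summed over all levels.
The main step is to show that peaks which survive in one basis look flat in the other bases, and stay flat through the rest of the circuit.

\subsection{Most addresses see good signs}

Fix a fine level $i$.
A \emph{test} is a matrix of one of the two kinds
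\begin{equation}\label{eq.tests}
U_{a'}U_a^*=HD_{a'}(S_{a'}S_aD_aH)\qquad\text{or}\qquad\Phi F_iU_{a'}U_a^*,
\end{equation}
where $a'\notin\{0,a\}$, and where $\Phi=U_{k,a_k}W_{k-1}\cdots W_{i+1}T_{i,s_i}$ for some $k\in(i,J]$ and some values of the key.
There are at most $t^2(tq)^{J-i+2}$ tests.
This is at most $B^{1/4}$, because $m_i\geq(1+\eta)^{J-i}C_0\log nt$.

Regard a test $M$ as a polynomial in all the signs.
Let $\bar c_p(M)$ be the average of $c_p(M)$ over uniformly random $D_{a'}$ for a test of the first kind, and over uniformly random $F_i$ for a test of the second kind, with the other signs held fixed.
Put $\Delta_p(M)=c_p(M)-\bar c_p(M)$.

\begin{definition}
An address $o$ at a fine level is \emph{bad} if, for the signs chosen in Section~4, we have $|\Delta_p(M)|>B^{-11/8}$ for some test $M$ and some tuple $p$ whose first entry has address $o$.
No address at a coarse level is bad.
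\end{definition}

Each test moves the level-$i$ address by an element of a small set $\Sigma=\Sigma(M)$.
Indeed, Hadamard layers and signs do not move it, a matrix $S_{k,a}$ has at most $2^{4e_k}$ possible moves, and $T_{k,s}$ has at most $2^{8e_k}$.
By \eqref{eq.params}, $|\Sigma|\leq2^{8e+12m/500}\leq B^{1/40}$.
Consequently,
\begin{equation}\label{eq.local}
c_p(M)\equiv0\quad\text{unless the addresses of $p_2,p_3,p_4$ differ from that of $p_1$ by elements of $\Sigma+\Sigma$,}
\end{equation}
and $|\Sigma+\Sigma|\leq B^{1/20}$.

As in Justesen's codes~\cite{Justesen}, we will not need to find good signs.
It is enough that most addresses have them.

\begin{lemma}\label{lem.bad}
The bad addresses have density at most $1/B$.
\end{lemma}

\begin{proof}
First suppose all signs are independent and uniform.
For a test of the first kind, Lemma~\ref{lem.signs} with $w=B$ and $\alpha=B^{-1/2}$ gives $\E\Delta_p^{64}\leq CB^{-96}$.
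For the second kind, we condition on all signs except $F_i$ and use $A=U_{a'}U_a^*$, whose columns have at most $w=2^{8e}B$ possible nonzero entries.
Each entry is a linear form in $D_{a'}$ with variance at most $1/B$.
By Khintchine's inequality, the largest absolute value $\alpha$ in four given columns satisfies $\E\alpha^{256}\leq CwB^{-128}$.
Hence $\E\Delta_p^{64}\leq Cw^{33}B^{-128}\leq CB^{-94}$.

Now return to the actual signs.
Translation of positions by an element $v\in\mathcal{V}=\cO\times\{0\}$ commutes with every Hadamard layer and permutation in a test.
Thus $\Delta_{p+v}(M)$ is obtained by evaluating the polynomial $\Delta_p(M)$ at the signs $\sigma(\cdot+v)$.

A Hadamard layer of level $k$ has columns of $\ell_1$ norm $2^{m_k/2}$, and \eqref{eq.tests} has at most two such layers per level.
By \eqref{eq.params}, the absolute values of the coefficients of $c_p(M)$ sum to at most $2^{4m/\eta}$.
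For $\Delta_p^{64}$, the corresponding sum is at most $2^{64+256m/\eta}\leq2^{64+0.256n}$, since the level is fine.
The degree is $O(J)$, and we have $n'\leq1.1n$ and $m\leq n/10^5$.
By Lemma~\ref{lem.weil}, every nonconstant multilinear monomial therefore has average at most $2^{-n/3}$ in absolute value over $v\in\mathcal{V}$.
It follows that
\begin{equation*}
\E_v\Delta_{p+v}(M)^{64}\leq CB^{-94}+2^{64+0.256n-n/3}\leq CB^{-94}.
\end{equation*}
Markov's inequality gives $\Pr_v(|\Delta_{p+v}(M)|>B^{-11/8})\leq CB^{-6}$.
By \eqref{eq.local}, each test has at most $B^{4+3/20}$ relevant tuples whose first entry has address zero.
A union bound over tuples and tests shows that the bad addresses have density at most $CB^{-1.6}\leq1/B$.
\end{proof}

\subsection{Tests flatten sparse vectors}

Put $\theta_0=2e$, and put $\theta_a=6e$ for $a\neq0$.

\begin{lemma}\label{lem.flatten}
At a fine level, suppose $\|z\|\leq1$ and $z$ vanishes on the bad addresses.
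Suppose also that every address has at most $B^{1/20}$ nonzero entries of $z$ and mass at most $2^{\theta_a}/|\cO|$.
Then $\|Mz\|_4\leq3N^{-1/4}$ for every test $M$ in \eqref{eq.tests} with this value of $a$.
\end{lemma}

\begin{proof}
Let $\rho(o)$ be the mass of $z$ at address $o$, so that $|\cO|\sum_o\rho(o)^2\leq2^{\theta_a}$.
The $\ell_1$ norm of $z$ at address $o$ is at most $B^{1/40}\rho(o)^{1/2}$.
By \eqref{eq.local} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq.dev}
N\Big|\sum_p\Delta_p(M)z_{p_1}z_{p_2}z_{p_3}z_{p_4}\Big|\leq N\,B^{-11/8}B^{1/10}B^{3/20}\sum_o\rho(o)^2\leq B^{-1/8}2^{6e}\leq1.
\end{equation}
In view of \eqref{eq.quartic}, we may thus replace $N\|Mz\|_4^4$ by its average over the relevant layer of signs, at an additive cost of one.

Consider the first kind of test, and let $\mu(o)$ be the mass of $S_{a'}S_aD_aHz$ at address $o$.
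Let $f$ be the restriction of $z$ to one address.
Expanding the indicator of $w(y)=w$ in characters and using \eqref{eq.bent} gives
\begin{equation*}
\sum_{y:\,w(y)=w}(Hf)_y^2\leq2^{-8e}\|f\|^2+B^{-1/2}\|f\|_1^2\leq2\cdot2^{-8e}\|f\|^2.
\end{equation*}
The shift $g_a+g_{a'}$ depends on $y$ only through $w$, and so $\mu(o)\leq2\E_w\rho(o+g_a+g_{a'})$ with $w$ uniform.
If $a=0$, this shift has bias $\lambda\leq n2^{-2e}$.
If $a\neq0$, then $w_1+aw_2$ and $w_1+a'w_2$ are independent, so it has bias $\lambda\leq n^22^{-4e}$.
In both cases $\lambda^22^{\theta_a}\leq1$, and hence
\begin{equation*}
|\cO|\sum_o\mu(o)^2\leq4(1+\lambda^22^{\theta_a})\leq8.
\end{equation*}
The fourth moment of a linear form in random signs is at most three times its squared variance.
The average of $N\|U_{a'}U_a^*z\|_4^4$ over $D_{a'}$ is therefore at most $3|\cO|\sum_o\mu(o)^2\leq24$.
By \eqref{eq.dev}, the vector $z'=U_{a'}U_a^*z$ satisfies $N\|z'\|_4^4\leq25$.

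For the second kind of test, the matrix $(\Phi_{uv}^2)$ is doubly stochastic, and so
\begin{equation*}
\E_{F_i}\|\Phi F_iz'\|_4^4\leq3\sum_u\Big(\sum_v\Phi_{uv}^2(z'_v)^2\Big)^2\leq3\|z'\|_4^4.
\end{equation*}
Another application of \eqref{eq.dev} gives $N\|Mz\|_4^4\leq76<3^4$.
\end{proof}

\subsection{A Bessel inequality across levels}

Fix a unit vector $x$, and choose the key uniformly at random.
Call an address \emph{acceptable} for $U_{i,a}x_i$ if it is not bad and has mass at most $2^{\theta_a}/|\cO_i|$.
Let $z_{i,a}$ be the restriction of $U_{i,a}x_i$ to its peaks at acceptable addresses, and put
\begin{equation*}
L_i=\E\|z_{i,a_i}\|^2.
\end{equation*}
Note that the vectors $z_{i,0},\ldots,z_{i,t-1}$ depend only on the part of the key before level $i$.

\begin{theorem}[Total mass of peaks]\label{thm.peaks}
$\sum_{i=1}^JL_i=O(1/t)$.
\end{theorem}

\begin{proof}
At a coarse level, \eqref{eq.bent} gives $|\langle U_a^*z_a,U_{a'}^*z_{a'}\rangle|\leq B^{-9/20}\|z_a\|\,\|z_{a'}\|$ for $a\neq a'$.
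Thus
\begin{equation*}
\sum_a\|z_a\|^2=\Big\langle x_i,\sum_aU_a^*z_a\Big\rangle\leq\Big(2\sum_a\|z_a\|^2\Big)^{1/2},
\end{equation*}
so $L_i\leq2/t$.
The coarse levels contribute at most $2R/t$ in total.

At a fine level, each $z_{i,a}$ satisfies the hypotheses of Lemma~\ref{lem.flatten}.
It has at most $NB_i^{-19/20}$ nonzero entries, so H\"older's inequality gives
\begin{equation}\label{eq.holder}
|\langle f,z_{i,a}\rangle|\leq B_i^{-1/5}N^{1/4}\|f\|_4\qquad\text{for every }f.
\end{equation}
Let $t_a\geq t/2$ be the number of indices outside $\{0,a\}$.
We transfer the peaks of each basis to the other bases by defining
\begin{equation*}
f_{i,0}=0,\qquad f_{i,a'}=\sum_{a\neq a'}\frac1{t_a}U_{i,a'}U_{i,a}^*z_{i,a}\quad(a'\neq0).
\end{equation*}
The weights are chosen so that every vector $\xi$ satisfies
\begin{equation}\label{eq.transfer}
\sum_a\langle U_{i,a}\xi,f_{i,a}\rangle=\sum_a\langle U_{i,a}\xi,z_{i,a}\rangle.
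\end{equation}
Now run $f_{i,a_i}$ through the rest of the circuit to get the random vector
\begin{equation*}
Y_i=W_J\cdots W_{i+1}T_{i,s_i}F_if_{i,a_i}.
\end{equation*}

We make three observations.
First, \eqref{eq.transfer} with $\xi=x_i$ gives $\E\langle V_\omega x,Y_i\rangle=L_i$.

Second, if $a\neq a'$, then one of them, say $a'$, is nonzero.
By Lemma~\ref{lem.flatten} and \eqref{eq.holder}, the inner product $\langle U_{a'}U_a^*z_a,z_{a'}\rangle$ is negligible.
Expanding $\|f_{i,a_i}\|^2$ then shows that $\E\|Y_i\|^2$ is at most $4L_i/t$ plus a negligible term.

Third, take fine levels $i<k$, and write $Y_i=W_J\cdots W_k\xi$.
The vector $\xi$ depends only on the key before level $k$, so \eqref{eq.transfer} at level $k$ gives
\begin{equation*}
\E\langle Y_i,Y_k\rangle=\E\langle U_{k,a_k}\xi,f_{k,a_k}\rangle=\E\langle U_{k,a_k}\xi,z_{k,a_k}\rangle.
\end{equation*}
Here $U_{k,a_k}\xi$ is a combination of vectors $Mz_{i,a}$, where each $M$ is a test of the second kind and the coefficients are nonnegative with sum at most two.
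By Lemma~\ref{lem.flatten} and \eqref{eq.holder}, we have $|\E\langle Y_i,Y_k\rangle|\leq6B_k^{-1/5}$, which is negligible.

Let $L$ be the sum of $L_i$ over the fine levels.
Cauchy--Schwarz and the three observations give
\begin{equation*}
L^2\leq\E\Big\|\sum_{i\text{ fine}}Y_i\Big\|^2\leq\frac{4L}t+O\big(J^2(nt)^{-8}\big),
\end{equation*}
and so $L=O(1/t)$.
\end{proof}

\section{Keeping the addresses flat}

To finish, we follow one random position through the circuit.
Draw its initial value from the distribution of $x$.
A permutation moves the position, and a layer of signs leaves it alone.
A Hadamard layer preserves the mass of every address, so we keep the address and redraw $y$ from the conditional distribution of the new vector.
There is one exception: when $a_i=0$, we treat $U_{i,0}=I$ as a single step that does nothing.
At every moment, given the key read so far, the position is distributed according to the current vector.
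The unread part of the key is independent of everything that has happened.

We say the position \emph{fails} at level $i$ if one of the following occurs:
\begin{enumerate}
\item[(F1)] on entering the level, its address has mass greater than $2^{e_i}/|\cO_i|$ in $x_i$;
\item[(F2)] after $U_{i,a_i}$, its address is not acceptable for $x_i'$;
\item[(F3)] after $U_{i,a_i}$, its address is acceptable and the position is a peak of $x_i'$.
\end{enumerate}
We also check (F1) at level $J+1$.
A position that has not yet failed is \emph{alive}.
Note that (F1) cannot occur at level $1$, and that (F3) has probability exactly $L_i$.

\begin{lemma}\label{lem.f2}
The probability that the first failure is (F2) at level $i$ is negligible.
\end{lemma}

\begin{proof}
Fix the key through $a=a_i$.
The addresses of mass greater than $2^{\theta_a}/|\cO|$ have density at most $2^{-\theta_a}$.
The address has at most $2^{4e}$ possible moves if $a\neq0$, and it does not move if $a=0$.
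In both cases, the addresses from which this set can be reached have density at most $2^{-2e}$.
A position that passed (F1) lies there with probability at most $2^{-e}$.
By Lemma~\ref{lem.bad}, the bad addresses of mass at most $2^{\theta_a}/|\cO|$ have total mass at most $2^{6e}/B$.
\end{proof}

Let $P_i$ be the probability that the position is alive after all checks at level $i$ and has mass greater than $2^{e_i/4}/N$ in $x_i'$.
Essentially only these positions can be lost by the condenser.

\begin{lemma}\label{lem.f1}
The probability that the first failure is (F1) at level $i+1$ is at most $\zeta P_i$ plus a negligible term.
\end{lemma}

\begin{proof}
Fix the key through $a_i$.
For each seed $s$, let $\mathcal{H}_s\subseteq\cO_{i+1}$ be the set of addresses that trigger (F1) when $s_i=s$.
It has density at most $2^{-e_{i+1}}\leq2^{-e/2}$.
The positions of mass at most $2^{e/4}/N$ that $T_s$ sends into $\mathcal{H}_s$ have total mass at most $2^{-e/4}$, which is negligible.
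It remains to consider the positions counted by $P_i$.

For a pair $(o,d)$, define
\begin{equation*}
S_{o,d,s}=\{(c_1,c_2):(o+g'(c_2),d+c_1)\in\mathcal{H}_s\}.
\end{equation*}
If $\phi_s(o)$ is the fraction of $d$ with $(o,d)\in\mathcal{H}_s$, then $S_{o,d,s}$ has density $\E_{c_2}\phi_s(o+g'(c_2))$.
As a function of $o$, this has mean at most $2^{-e/2}$ and variance at most $n^22^{-8e}$.
By Chebyshev's inequality, the addresses $o$ for which it exceeds $2\cdot2^{-e/2}$ for some $s$ have density at most $qn^22^{-7e}$.
The acceptable ones among them have total mass at most $qn^22^{-e}$, which is negligible.

For every other $o$, the set $S_{o,d}=\bigcup_sS_{o,d,s}$ has density at most $2q2^{-e/2}\leq2^{-e/4}=2^{-508\delta e}$.
By Lemma~\ref{lem.cond}, all but $2^{m/80}$ values of $y'$ satisfy $\Pr_s(\mathrm{Con}(y',s)\in S_{o,d})<\zeta$.
Each such address thus has at most $2^{500e+m/80}\leq B^{1/40}$ exceptional positions.
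The exceptional positions that are not peaks have total mass at most $B^{1/40-1/20}$, which is negligible.
Every remaining position enters $\mathcal{H}_s$ with probability less than $\zeta$ over $s$.
\end{proof}

Bounding each $P_i$ by one would cost $\zeta J$, which is too much.
This is where we use the fact that $U_0=I$.

\begin{proof}[Proof of Theorem~\ref{thm.flat}]
Let $\pi_i$ be the probability that the first failure occurs at level $i$, and let $\pi=\sum_{i=1}^{J+1}\pi_i$.
A position that is alive after all checks at level $k\leq J$ has mass at most
\begin{equation}\label{eq.alive}
B_k^{-1/20}\cdot\frac{2^{6e_k}}{|\cO_k|}\leq\frac{2^{m_k}}N.
\end{equation}

Suppose $i+R\leq J$, and consider the event that defines $P_i$.
Independently of this event, we have $a_{i+1}=\cdots=a_{i+R}=0$ with probability $t^{-R}$.
In that case the circuit only permutes positions and changes signs through level $i+R$, so the mass of our position stays above $2^{e_i/4}/N$.
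But $m_{i+R}\leq\gamma m_i/8\leq e_i/4$, so \eqref{eq.alive} shows that the position must fail along the way.
Therefore
\begin{equation*}
P_i\leq t^R(\pi_{i+1}+\cdots+\pi_{i+R}).
\end{equation*}
Using $P_i\leq1$ for the last $R$ levels, we get $\sum_iP_i\leq Rt^R\pi+R$.
Theorem~\ref{thm.peaks} and Lemmas~\ref{lem.f2} and~\ref{lem.f1} now give
\begin{equation*}
\pi\leq O(1/t)+\zeta(Rt^R\pi+R)=O(1/t)+\tfrac12\pi,
\end{equation*}
and so $\pi=O(1/t)$.
A position that never fails passes (F1) at level $J+1$, so its mass in $V_\omega x$ is at most $2^{m_{J+1}+e_{J+1}}/N=(nt)^{O(1)}/N$.
Since the final position is distributed according to $V_\omega x$, this proves the theorem.
\end{proof}

\end{document}
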